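\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A Necessary and Sufficient Condition for Hidden Hamiltonian Cycle Recovery by Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonian cycle is hidden in a complete graph on $n$ vertices whose edges carry independent observations, with law $P_n$ on the cycle and $Q_n$ off it. Bagaria, Ding, Tse, Wu and Xu proved that the fractional $2$-factor (F2F) linear program recovers the cycle if $\alpha_n-\log n\to\infty$, where $\alpha_n$ is the R\'enyi divergence of order $\frac12$. We give a necessary and sufficient condition for the success of this program, valid for every sequence $(P_n,Q_n)$, in terms of a Hankel operator. A converse free of regularity assumptions shows that the program is optimal up to a factor $1-o(1)$ in $n$. For Gaussian observations with mean shift $\mu$, the program and the best estimator both have threshold $\mu^2=4\log(2n)-(16\pi^2+o(1))/\log n$.

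The program is nevertheless not exactly optimal: for some distributions it fails with high probability while maximum likelihood succeeds. A different polynomial-time algorithm, which lists the $n$ most likely $2$-factors, succeeds whenever any estimator does.
\end{abstract}

\section{Introduction}

For a planted combinatorial problem, one wants to know when the data determine the planted structure, and whether a convex relaxation then finds it. This paper studies both questions in the following model of Bagaria, Ding, Tse, Wu and Xu \cite{BDTWX}, which comes from genome scaffolding.

\begin{definition}[Hidden Hamiltonian cycle model]\hfill

\noindent{\bf Given}: an integer $n\ge3$ and arbitrary distributions $P=P_n$ and $Q=Q_n$.\\
{\bf Observation}: a uniformly random Hamiltonian cycle on $[n]$, with adjacency vector $x^*$, is hidden. Given $x^*$, the edges of the complete graph receive independent observations $A_e$, with law $P$ if $x^*_e=1$ and $Q$ if $x^*_e=0$.\\
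{\bf Goal}: exact recovery, that is, an estimator $\widehat x$ with $\prob{\widehat x=x^*}\to1$.
\end{definition}

Let $w_e=\log\frac{dP}{dQ}(A_e)\in[-\infty,\infty]$. Maximum likelihood is a traveling salesman problem for $w$. Its \emph{fractional $2$-factor} (F2F) relaxation is
\begin{equation}\label{eq:F2F}
\max_x\ \ip{w}{x}\qquad\text{s.t.}\qquad \sum_{e\ni v}x_e=2\ \ (v\in[n]),\qquad 0\le x_e\le1.
\end{equation}
An infinite $w_e$ reveals $x_e^*$, in which case $x_e$ is fixed and dropped from the objective. We say that F2F \emph{succeeds} if $x^*$ is its unique optimal solution.

Put $\alpha_n=-2\log\int\sqrt{dPdQ}$. The main theorem of \cite{BDTWX} is that F2F achieves exact recovery if $\alpha_n-\log n\to\infty$. That paper also shows that $\alpha_n\ge(1+o(1))\log n$ is necessary for any estimator, assuming that certain Chernoff bounds are tight.

The exact condition involves more than $\alpha_n$. Let $X$ and $Y$ be independent copies of $w_e$ under $P$ and $Q$, respectively. Set $L=\log(2n)$ and
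\[
\delta_n=n\,\prob{X\le Y},\qquad \nu_n(dz)=e^{z/2}\,\prob{Y+L\in dz},\quad z\in\R.
\]
The measure $\nu_n$ has total mass $\sqrt{2n}\,e^{-\alpha_n/2}$. It defines a self-adjoint Hankel operator on $L^2[0,\infty)$,
\[
(H_nf)(h)=\int f(z-h)\,\nu_n(dz),\qquad h\ge0,
\]
where $f=0$ on the negative half-line. Finally, let
\[
\gamma_n=\sup\Big\{\sum_{k\ge1}\|H_n^kf\|^2:\ \|f\|=1,\ f=0\text{ outside }[0,1]\Big\}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
For any sequence $(P_n,Q_n)$, F2F succeeds with probability tending to one if and only if
\[
\delta_n\to0\quad\text{and}\quad\gamma_n\to0.
\]
Its failure probability is at most an absolute constant times $(\delta_n+\gamma_n)^{1/10}$.
\end{theorem}

We verify in Section~\ref{sec:tech} that
\begin{equation}\label{eq:easy}
\delta_n\le ne^{-\alpha_n},\qquad \|H_n\|^2\le2ne^{-\alpha_n},\qquad \gamma_n\le\frac{14\,\delta_n}{1-\|H_n\|^2}\quad\text{if }\|H_n\|<1.
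\end{equation}
Thus F2F achieves exact recovery when $\delta_n\to0$ and $\limsup\|H_n\|<1$, which includes the theorem of \cite{BDTWX}. No estimator can do appreciably better.

\begin{theorem}\label{thm:IT}
For any sequence $(P_n,Q_n)$, exact recovery requires $\delta_n\to0$ and $\limsup\|H_n\|\le1$. If $\delta_n\to0$ and $\liminf\|H_n\|>1$, then every estimator fails with probability tending to one.
\end{theorem}

Replacing $n$ by $n'<n$, with $P$ and $Q$ unchanged, turns $(H_nf)(h)$ into $\sqrt{n'/n}\,(H_nf)(h+\log(n/n'))$. The two theorems therefore give the following.

\begin{corollary}\label{cor:opt}
If some estimator achieves exact recovery for $(P_n,Q_n)$ on $n$ vertices, then for every fixed $\eps\in(0,1)$, F2F achieves it for $(P_n,Q_n)$ on $\lfloor(1-\eps)n\rfloor$ vertices.
\end{corollary}

The conditions can be evaluated explicitly.

\begin{corollary}\label{cor:ex}
Let $c$ be a constant.
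\begin{enumerate}[(a)]
\item Let $P=N(\mu,1)$ and $Q=N(0,1)$ with $\mu^2=4\log(2n)-c/\log n$. If $c<16\pi^2$, F2F achieves exact recovery. If $c>16\pi^2$, every estimator fails with probability tending to one.
\item Let $P={\rm Pois}(\lambda)$ and $Q={\rm Pois}(\mu)$, with $\lambda/\mu>1$ fixed and $(\sqrt\lambda-\sqrt\mu)^2=\log(2n)-c$. The same two conclusions hold for $c<0$ and $c>0$, respectively.
\item For any $(P_n,Q_n)$, exact recovery requires
\[
\alpha_n\ge\log(2\pi^2n)-2\log\log\log n-o(1).
\]
For some $(P_n,Q_n)$, equality holds and F2F achieves exact recovery.
\end{enumerate}
\end{corollary}

In particular, F2F can succeed even though $\alpha_n-\log n\to-\infty$. It is natural to conjecture that Corollary~\ref{cor:opt} holds with $\eps=0$. This is false.

\begin{theorem}\label{thm:sep}
There is a sequence $(P_n,Q_n)$ for which exact recovery is possible and yet, with probability tending to one, some integral $2$-factor has a strictly larger objective value in \eqref{eq:F2F} than $x^*$.
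\end{theorem}

We do not give a closed-form information limit in the boundary case $\|H_n\|\to1$. However, Section~\ref{sec:list} shows that a polynomial-time algorithm attains that limit for every $(P_n,Q_n)$.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:tech} sets up the method. Theorems~\ref{thm:main}, \ref{thm:IT} and \ref{thm:sep} are proved in Sections~\ref{sec:main}, \ref{sec:IT} and \ref{sec:sep}. The appendices contain an operator estimate and the proof of Corollary~\ref{cor:ex}.

\section{Performance of a List Algorithm}\label{sec:list}

The \emph{list algorithm} computes the $K$ $2$-factors of largest positive likelihood (all of them if there are fewer), in decreasing order. It outputs the first one that is a Hamiltonian cycle. Lawler's method \cite{Lawler} produces the list by solving $O(Kn^2)$ maximum weight $2$-factor problems with some edges forced or forbidden. Each of these is solvable in polynomial time \cite{Schrijver}.

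\begin{theorem}\label{thm:list}
For all $n,P,Q$ and $K$, the error probability of the list algorithm exceeds that of the best estimator by at most $2\sqrt n/K$. In particular, with $K=n$ it achieves exact recovery whenever any estimator does.
\end{theorem}

\begin{proof}
Let $\mathcal F$ and $\mathcal H$ be the sets of $2$-factors and of Hamiltonian cycles. A $2$-factor with $c$ cycles corresponds to $2^c$ permutations. Hence
\[
|\mathcal F|\le\sum_{\sigma\in S_n}2^{-\#\text{cycles}(\sigma)}=\prod_{i=0}^{n-1}\Big(i+\frac12\Big)\le\frac{n!}{\sqrt n}=2\sqrt n\,|\mathcal H|.
\]
For $x\in\mathcal F$, let $p_x$ be the density of the observations when $x$ is planted. Let $\widehat x$ be a maximum likelihood estimator over $\mathcal H$ that agrees with the algorithm whenever the list meets $\mathcal H$. This estimator minimizes the error probability. On the event $E$ that the list misses $\mathcal H$, we have $p_{\widehat x}\le K^{-1}\sum_{x\in\mathcal F}p_x$. Therefore
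\[
\prob{E,\ \widehat x=x^*}=\frac1{|\mathcal H|}\int_Ep_{\widehat x}\le\frac{|\mathcal F|}{K|\mathcal H|}\le\frac{2\sqrt n}{K}.\qedhere
\]
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Exact recovery.}
To our knowledge, the conditions of \cite{BDTWX} were the best available for general distributions. Ding, Wu, Xu and Yang \cite{DWXY1} found the first-order threshold for hidden nearest neighbor graphs, under the same assumption for the converse. Gaudio, Sandon, Xu and Yang \cite{GSXY} showed that a $k$-factor planted in the unweighted graph $G(n,\lambda/n)$ is exactly recoverable if and only if $\lambda\to0$. They transfer impossibility results to Hamiltonian cycles using the fact that a random $2$-factor is connected with at least inverse polynomial probability. Theorem~\ref{thm:list} puts the same fact to algorithmic use.

\paragraph{Almost exact recovery.}
In sparse planted matching and $k$-factor models, the analogue of $\nu_n(\R)=1$ is the threshold for almost exact recovery. It was predicted through branching random walks in \cite{SSZ,SZ} and proved for matchings in \cite{DWXY2}. Hou and Liu \cite{HL} treat almost exact recovery for general families of sparse graphs.

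\paragraph{Sources of the method.}
Mathieu and Wilson \cite{MW} and Ding, Sun and Wilson \cite{DSW} studied minimum mean-weight cycles with exponential weights. We borrow two ideas from that work: discarding cycles with an atypical subpath, and restricting local times in the second moment. A $\pi^2$ correction from a killed walk also appears in \cite{DSW}. Here the step distribution is arbitrary and varies with $n$, so we use operator inequalities in place of random walk estimates. The bicolored graphs, blossoms and four-cycle obstruction come from \cite{BDTWX}. Lemma~\ref{lem:shape} is a variant of the description of the extreme rays of the alternating cone by Bhattacharya, Peled and Srinivasan \cite{BPS}.

\section{Proof Techniques and a Simpler Result}\label{sec:tech}

We drop the subscript $n$, write $\lesssim$ for inequality up to an absolute constant, and put $I_a=[a,a+1)$ for integers $a$. Multiplication by $\one_{I_a}$ is denoted by $\Pi_a$.

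\subsection{Change of Measure}

Color the edges of $x^*$ red and all others blue, and call $z_e=w_e+L$ the \emph{weight} of $e$. The \emph{gain} $g(F)$ of an edge set $F$ is its blue weight minus its red weight. Exchanging the red edges of an alternating cycle for its blue edges turns $x^*$ into a $2$-factor and raises the objective by the gain. A \emph{competitor} is a Hamiltonian cycle $x\ne x^*$ whose likelihood is at least that of $x^*$.

On $\R$, a red weight has law $(2n)^{-1}e^{z/2}\nu(dz)$ and a blue weight has law $e^{-z/2}\nu(dz)$. The remaining mass is at $+\infty$ and $-\infty$, respectively. So if $F$ has $m$ edges, $r$ of them red, the law of its weights on $\R^m$ is
\begin{equation}\label{eq:law}
(2n)^{-r}e^{-g(F)/2}\,\nu^{\otimes m}(dz).
\end{equation}
In particular,
\begin{equation}\label{eq:tails}
\int e^{z/2}\,\nu(dz)\le e^L,\qquad\int e^{-z/2}\,\nu(dz)\le1.
\end{equation}
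Conversely, these two laws turn any measure satisfying \eqref{eq:tails} into a pair $(P,Q)$.

We have $\delta=\frac12\iint_{x\le y}e^{(x-y)/2}\nu(dx)\nu(dy)$, and hence
\begin{equation}\label{eq:delta}
\delta\lesssim\sum_{a\in\mathbb Z}\nu(I_a)^2\le7\delta,\qquad \|H\Pi_a\|^2\le14\delta.
\end{equation}
For the last bound, the part of $\nu$ on $I_j$ contributes to $H\Pi_af$ a function of norm at most $\nu(I_j)\|f\|$ supported in $(j-a-1,j-a+1)$, and each point lies in at most two such intervals. Together with $\delta\le\nu(\R)^2/2$ and $\|H\|\le\nu(\R)$, this proves \eqref{eq:easy}.

\subsection{Heights}

Numbers $h_0,\dots,h_m$ are \emph{heights} for $z\in\R^m$ if $z_i=h_{i-1}+h_i$ for all $i$. Along an alternating trail, the gain telescopes to $\pm h_0\pm h_m$, with a plus sign at a blue end and a minus sign at a red end.

Heights are also the dual variables of \eqref{eq:F2F}, and the idea of the proof is to require them to be nonnegative. Informally, this costs little: by \eqref{eq:law}, paths with two red ends and a large positive gain are rare. The operator $H$ is the transfer operator for nonnegative heights.

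Let $J\subset[0,\infty)$ be a union of consecutive intervals $I_a$, and let $H_J$ be the compression of $H$ to $L^2(J)$. Let $W^J_m(a,b)$ be the set of $z\in\R^m$ that have heights in $J$ with $h_0\in I_a$ and $h_m\in I_b$. Put $q_m^J(a,b)=\nu^{\otimes m}(W_m^J(a,b))$. We omit $J$ when $J=[0,\infty)$. Since $z$ and $h_0$ determine all heights,
\begin{equation}\label{eq:transfer}
\ip{f}{H_J^mg}=\int\nu^{\otimes m}(dz)\int f(h_0)g(h_m)\one\{h_0,\dots,h_m\in J\}\,dh_0.
\end{equation}
Cauchy--Schwarz in the inner integral gives
\begin{equation}\label{eq:qlower}
\|\Pi_aH_J^m\Pi_b\|\le q_m^J(a,b).
\end{equation}
We also use the \emph{cycle lemma}: a closed alternating trail of nonnegative gain can be started along a red edge so that all initial segments of even length have nonnegative gain. It suffices to start where the running gain over even times is smallest.

\subsection{The Necessity of $\delta\to0$}

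\begin{lemma}\label{lem:four}
With probability at least $\frac12(1-e^{-\lfloor n/4\rfloor\delta/n})^2$, there is a competitor.
\end{lemma}

\begin{proof}
Let $x^*=(1,\dots,n,1)$, $m=\lfloor n/4\rfloor$ and $e_i=\{2i-1,2i\}$. For $i\le m<j\le2m$, replacing $e_i,e_j$ by the blue edges $\{2i-1,2j-1\},\{2i,2j\}$ gives a Hamiltonian cycle. Condition on the red weights, and let $p_i$ be the conditional probability that $Y\ge w_{e_i}$. The pairs $(i,j)$ yield competitors independently, each with probability at least $p_ip_j$.

Put $U=\sum_{i\le m}p_i$ and $V=\sum_{m<j\le2m}p_j$. A competitor exists with probability at least $\E[1-e^{-UV}]\ge\frac12(\E\min\{U,1\})^2$. Now $\min\{U,1\}\ge1-\prod_{i\le m}(1-p_i)$, and the $p_i$ are independent with mean $\delta/n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Path Sums}

For integers $a,b\ge0$ and real $h$, define
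\[
D(a,b)=\sum_{m\ge1}q_m(a,b),\qquad u_a=\min\{e^{a/20},e^{(2L-a)/20},e^{(2L-a)/5}\},\qquad\omega(h)=e^{-h/2}+e^{h/2-L}.
\]
Summing geometric series over $a\le L$, $L<a\le2L$ and $a>2L$, we get
\begin{equation}\label{eq:sums}
\sum_a\omega(a)^{i/3}u_a^i\lesssim1\ \ (i=1,2,3),\qquad \sum_au_a^4\lesssim e^{L/5},\qquad\sum_{j\ge0}e^{-j/2}u_{a+j}\lesssim u_a.
\end{equation}
The following estimate is proved in Appendix~\ref{app:green}.

\begin{lemma}\label{lem:green}
There is an absolute constant $\eps_0>0$ such that, if $\delta+\gamma\le\eps\le\eps_0$, then $1-\|H\|^2\gtrsim n^{-1/10}$ and, for all $a,b,j\ge0$,
\[
D(a,b)\lesssim\eps^{1/10}u_au_b,\qquad\sum_{a\ge0}\nu(I_a)D(a+j,0)\lesssim\eps^{1/10}e^{j/20}.
\]
\end{lemma}

\subsection{Minimal Obstructions}

A \emph{certificate} for an edge set $F$ is a vector $h\in[0,\infty)^n$ with $h_i+h_j<z_{ij}$ for red $ij\in F$ and $h_i+h_j>z_{ij}$ for blue $ij\in F$. If the complete graph has a certificate, then F2F succeeds. Indeed, every feasible $x\ne x^*$ satisfies
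\[
\ip{w}{x-x^*}=\sum_{ij}(z_{ij}-h_i-h_j)(x_{ij}-x^*_{ij})<0.
\]
Otherwise there is an \emph{obstruction}, by which we mean an inclusion-minimal edge set with no certificate. An obstruction is connected and has finite weights. A \emph{blossom} is an odd cycle whose colors alternate at every vertex except one, its \emph{base}.

\begin{lemma}\label{lem:shape}
Every obstruction $F$ has one of the following forms:
\begin{enumerate}[(a)]
\item an alternating cycle;
\item an alternating path with red end edges, or a blossom whose base lies on two red edges;
\item a blossom with an alternating path attached at its base and ending in a red edge;
\item two disjoint blossoms whose bases are joined by an alternating path, or two blossoms that share only their base.
\end{enumerate}
In (c) and (d), each base meets both colors. Call the leaves of $F$, and the base in (b), its \emph{tips}. For any blue $e\in F$ there are $s\ge0$ and $h\ge0$, with $h=0$ at the tips, such that
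\begin{equation}\label{eq:tight}
z_{ij}=h_i+h_j+s\one\{ij=e\}\qquad\text{for all }ij\in F.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the cone of $y\in\R^F$ that are nonnegative on blue edges, nonpositive on red edges, and satisfy $d_v(y):=\sum_{f\ni v}y_f\le0$ for all $v$. By the theorem of the alternative, $F$ has no certificate exactly when some nonzero $y\in\mathcal K$ has $\ip zy\ge0$. We may take $y$ on an extreme ray. By minimality, its support is all of $F$.

Let $T=\{v:d_v(y)<0\}$. By extremality, the equations $d_v=0$ for $v\in V(F)\setminus T$ have a one-dimensional solution space. Hence $|F|-1\le|V(F)|-|T|$. In terms of the cyclomatic number $c=|F|-|V(F)|+1$, this says $c+|T|\le2$.

Every leaf is in $T$ and lies on a red edge, and every vertex outside $T$ meets both colors. Moreover, $F$ cannot properly contain an even cycle, since alternating signs on that cycle would give a second solution. If $c=0$, then $F$ is the path in (b). If $c=1$ and $T$ is empty, we get (a). If $c=|T|=1$, then $F$ is either (c) or a cycle. On such a cycle $|y|$ is constant, so both edges at the vertex of $T$ are red, and we get the blossom in (b). If $c=2$, there is no leaf and no even cycle, which gives (d). In every case $T$ is the set of tips. Thus $F$ determines $T$, and $y$ spans the only extreme ray with $\ip zy\ge0$.

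Lower $z_e$ by the amount $s\ge0$ for which the new vector $z'$ satisfies $\ip{z'}y=0$. Then $\ip{z'}{\cdot}\le0$ on all extreme rays of $\mathcal K$. By Farkas' lemma, some $h\ge0$ satisfies the non-strict certificate inequalities for $z'$. Now $0=\ip{z'}y\le\sum_vh_vd_v(y)\le0$, and equality gives \eqref{eq:tight} and $h=0$ on $T$.
\end{proof}

\subsection{Sufficiency}

We may assume $\eps:=\delta+\gamma\le\eps_0$. We show that the expected number of obstructions is $O(\eps^{1/10})$. Single red edges contribute $\frac12\int_{z\le0}e^{z/2}\nu(dz)\lesssim\sqrt\delta$.

Consider any other colored graph in Lemma~\ref{lem:shape}. Suppose it has $r$ red edges and $r_2$ vertices lying on two red edges. Its red edges form $r-r_2$ paths that cover its vertices, so it has at most $(2n)^{r-r_2}$ copies. Multiply this number by the density \eqref{eq:law} and use \eqref{eq:tight}. The result is $e^{-s/2}$ times a product of factors, one for each vertex $v$:
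\[
\begin{array}{c|ccccc}
\text{(red degree, blue degree)}&\text{tip}&(1,1)&(1,2)&(2,1)&(2,2)\\\hline
\text{factor}&\le1&1&e^{-h_v/2}&e^{h_v/2-L}&e^{-L}
\end{array}
\]
Cut $F$ into trails at its tips, at its bases and at one endpoint $v$ of $e$. On the trail containing $e$, give that endpoint the height $h_v+s$. Then every trail has nonnegative heights. If $h_v\in I_a$ and $h_v+s\in I_{a+j}$, then $e^{-s/2}\lesssim e^{-j/2}$. We sum over the lengths of the trails and the integer parts of their end heights. Given the lengths, there are boundedly many colorings.

\emph{Type (a).} Start the cycle as in the cycle lemma, and let $e$ be its last edge. Then $h_0$ is the smallest of the even-indexed heights. Subtract $h_0$ from these and add it to the odd-indexed ones. All heights remain nonnegative and now $h_0=0$. The contribution is $\lesssim\sum_je^{-j/2}D(0,j)$.

\emph{Type (b).} Let $e$ be the second edge, and let $v$ be the vertex it shares with the first edge. The first edge has weight $h_v$. The contribution is $\lesssim\sum_je^{-j/2}\sum_a\nu(I_a)D(a+j,0)$.

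\emph{Types (c) and (d).} Let $v$ be a base and $e$ a blue edge at $v$. By Lemma~\ref{lem:green} and the last bound in \eqref{eq:sums}, each trail end at a base with height in $I_a$ contributes $O(u_a)$. The three shapes together contribute
\[
\lesssim\eps^{1/10}\bigg[\sum_a\omega(a)u_a^3+\Big(\sum_a\omega(a)u_a^3\Big)^2+e^{-L}\sum_au_a^4\bigg].
\]
By Lemma~\ref{lem:green} and \eqref{eq:sums}, all contributions are $O(\eps^{1/10})$. This proves sufficiency and the error bound.

\subsection{A Second Moment Bound}

A set of red edges is \emph{spread} if the edges are vertex-disjoint and no other red edge joins two of their endpoints. An alternating cycle is spread if its red edges are. For $k\ge2$, there are $(1-O(k^2/n))(2n)^k/(2k)$ spread cycles with $k$ red edges.

Fix $J$, an interval $I_o\subset J$, and numbers $K$ and $\Lambda$. Let $W_k^*$ be the set of $z\in\R^{2k}$ that have heights in $J$ with
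\begin{equation}\label{eq:good}
h_0,h_{2k}\in I_o,\qquad\sum_{i=0}^{2k}\omega(h_i)^{2/3}\le\Lambda.
\end{equation}
Consider a spread cycle with $k$ red edges, $2\le k\le K$. A vertex is a \emph{root} if the weights, read from that vertex starting along the red edge, lie in $W_k^*$. The cycle is \emph{good} if it has a root and its gain is nonnegative. Reversing $z$ preserves $W_k^*$ and $\nu^{\otimes2k}$, and it negates the gain $h_{2k}-h_0\in(-1,1)$. So by \eqref{eq:law}, for each spread cycle $C$ and each vertex $v$ of $C$,
\begin{equation}\label{eq:first}
\prob{C\text{ is good with root }v}\ge\tfrac14(2n)^{-k}\nu^{\otimes2k}(W_k^*).
\end{equation}

\begin{lemma}\label{lem:second}
Let $Z$ count the good cycles in a fixed family of spread cycles. Let $Z'$ count the ordered pairs of distinct good cycles in the family that share an edge. Suppose that $\sum_{m=1}^{2K}q_m^J(a,b)\le v_av_b$ for all $a,b$, and put $B=\sum_{I_a\subset J}\omega(a)^{1/3}v_a$. Then
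\[
\Var Z\le\E Z+\E Z',\qquad\E Z'\le(1+v_o^2)\big(e^{O(\Lambda^2B^2)}-1\big)\E Z.
\]
In particular, suppose that $J\subset[t,2L-t]$ with $t\to\infty$, and that $K$ and $\max_av_a$ are at most $e^{o(t)}$. Then the second condition in \eqref{eq:good} may be omitted, and $\E Z'=o(\E Z)$.
\end{lemma}

\begin{proof}
The variance bound holds because edge-disjoint cycles are independent. Fix $C$ and condition on its weights. Suppose it is good with heights $h$, where the root receives $h_0$. We bound the expected number of good $C'\ne C$ sharing an edge with $C$.

The shared edges form $r\ge1$ vertex-disjoint paths, with a set $U$ of $2r$ endpoints. Given $U$, there are at most two choices for these paths. The rest of $C'$ consists of $r$ alternating paths, which we call \emph{bridges}. They pair up $U$ in one of at most $(2r-1)!!$ ways, and their weights are independent of each other and of $C$. The color of the bridge edge at $p\in U$ is determined. Put $\omega_p(x)=e^{-x/2}$ if it is blue and $\omega_p(x)=e^{x/2-L}$ if it is red. Let $a_p$ be the integer part of the height of $C'$ at that end of the bridge.

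Since $C$ is spread, no bridge is a single red edge. So a bridge from $p$ to $p'$ has at most $2$ choices for each red end edge and at most $2n$ for each other red edge. By \eqref{eq:law}, the sum over all such bridges of the probability of having the required heights is
\[
\lesssim\omega_p(a_p)\,\omega_{p'}(a_{p'})\,v_{a_p}v_{a_{p'}}.
\]
If the root of $C'$ is interior to the bridge, we cut the bridge there and get an extra factor $v_o^2$.

The total gain of the shared paths can be computed from the heights of either cycle, with an error of at most $1$ from each root. Hence only those $(a_p)$ with $\prod_p\omega_p(a_p)\le e^{O(r)}\prod_p\omega_p(h_p)$ can occur. For these,
\[
\prod_{p\in U}\omega_p(a_p)\le e^{O(r)}\prod_{p\in U}\omega(h_p)^{2/3}\omega(a_p)^{1/3}.
\]
Summing over $(a_p)$ gives $B^{2r}$, and summing over $U$ gives at most $\Lambda^{2r}/(2r)!$. The total is at most
\[
\sum_{r\ge1}e^{O(r)}(1+rv_o^2)\frac{(2r-1)!!}{(2r)!}(\Lambda B)^{2r}\le(1+v_o^2)\big(e^{O(\Lambda^2B^2)}-1\big).
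\]
For the last assertion, take $\Lambda=2(2K+1)e^{-t/3}$, which makes the second condition in \eqref{eq:good} vacuous, and note that $B\lesssim e^{-t/6}\max_av_a$.
\end{proof}

\subsection{Necessity}

Suppose that F2F succeeds with probability tending to one. Then $\delta\to0$ by Lemma~\ref{lem:four}. Assume that $\gamma\ge\eps$ along a subsequence, where $0<\eps\le\eps_0/2$ is fixed. We show that an alternating cycle of nonnegative gain exists with probability bounded away from zero, which is a contradiction.

We may assume $\gamma=\eps$. To see this, keep each weight independently with probability $\theta$, and otherwise set it to $+\infty$ if red and $-\infty$ if blue. This creates no new cycle of nonnegative gain, and it replaces $\nu$ by $\theta\nu$. The resulting $\gamma(\theta)$ is nondecreasing and left-continuous, and it is continuous where $\theta\|H\|<1$. At the largest $\theta\le1$ with $\gamma(\theta)\le\eps$, Lemma~\ref{lem:green} gives $\theta\|H\|<1$, so $\gamma(\theta)=\eps$.

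Take $J=[0,\infty)$, $o=0$ and $K=\lfloor n^{1/3}\rfloor$. By \eqref{eq:qlower}, \eqref{eq:delta} and Lemma~\ref{lem:green},
\[
\sum_{k=2}^Kq_{2k}(0,0)\ge\gamma-14\delta-\sum_{k>K}\|H\|^{2k}=\eps-o(1).
\]
For $z\in W_{2k}(0,0)\setminus W_k^*$, the terms with $0<i<2k$ in \eqref{eq:good} sum to more than $\Lambda-4$. Cutting $z$ at position $i$ gives
\[
(\Lambda-4)\sum_k\nu^{\otimes2k}\big(W_{2k}(0,0)\setminus W_k^*\big)\lesssim\sum_a\omega(a)^{2/3}D(0,a)D(a,0)\lesssim1.
\]
So for a large $\Lambda$ depending only on $\eps$, we have $\sum_{k=2}^K\nu^{\otimes2k}(W_k^*)\ge\eps/2$.

A good cycle has at most $4\Lambda$ roots. Indeed, take a root with heights $h$, and another root at an even position $i$ with heights $h'$. The arc from the second root to the first has gain $h_{2k}-h_i=h'_{2k-i}-h'_0>-1$. Thus $h_i<2$ and $\omega(h_i)^{2/3}>1/2$. So each of the two parity classes contains at most $2\Lambda$ roots.

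Let $Z$ count all good cycles. By \eqref{eq:first}, $\E Z\gtrsim\eps/\Lambda$. Lemma~\ref{lem:second} applies with $v_a=O(u_a)$ and $B=O(1)$, and gives $\Var Z=O_\eps(\E Z)$. Therefore $\prob{Z>0}\ge(\E Z)^2/\E Z^2$ is bounded away from zero.\qed

\section{Information-theoretic Necessary Conditions}\label{sec:IT}

Let $N$ be the number of competitors. If $j$ other cycles are at least as likely as an estimate $\widehat x$, then the posterior odds that $\widehat x=x^*$ are at most $1/j$. Hence $\prob{\widehat x=x^*,N\ge j}\le\prob{\widehat x\ne x^*}/j$, and every estimator satisfies
\begin{equation}\label{eq:bayes}
\prob{\widehat x\ne x^*}\ge\frac j{j+1}\prob{N\ge j}.
\end{equation}
For integers $t\ge0$, let $J_t=[t,\lfloor2L\rfloor-t)$, $\lambda(t)=\|H_{J_t}\|$ and $\ell(t)=\log\lambda(t)$. The function $\lambda$ is nonincreasing and vanishes for $t\ge L$.

\begin{lemma}\label{lem:super}
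If $\delta\to0$ and $\ell(t_0)\ge t_0^{-3}$ for some $t_0=t_0(n)\to\infty$, then $N\to\infty$ in probability.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of parameters.} By \eqref{eq:delta}, $\lambda(t)-\lambda(t+1)\lesssim\sqrt\delta$ for all $t$. Taking $t_0$ as large as possible, we may therefore assume $\ell(t_0-8)=o(1)$. Some $t_1\in[t_0-7,t_0]$ satisfies $\ell(t_1-1)\le\sqrt{t_0}\,\ell(t_1)$, since otherwise $\ell(t_0-8)\ge t_0$. Let $t$ be the first integer $t\ge t_1$ with $\ell(t)-\ell(t+1)\ge t^{-5}$. Then
\[
\ell(t)\ge\ell(t_1)-O(t_0^{-4})\ge\ell(t_1)/2\gtrsim t^{-3},\qquad\ell(t-1)\le\ell(t_1-1)\le2\sqrt{t_0}\,\ell(t).
\]
Put $J=J_t$ and $k=\lceil20\log t/\ell(t)\rceil$. For large $n$,
\[
2\le k\le t^4\le L^4,\qquad\lambda(t)^{2k}\ge t^{40},\qquad\lambda(t-1)^{2k}=e^{o(t)}.
\]

\emph{Step 2: path sums.} Let $\Pi$ be the projection onto the two unit intervals forming $J_t\setminus J_{t+1}$. For fixed $n$, take unit vectors $\phi$ with $\|H_J\phi\mp\lambda(t)\phi\|\to0$. Testing $H_{J_{t+1}}$ on $\phi-\Pi\phi$ gives $\lambda(t+1)\ge\lambda(t)(1-2\|\Pi\phi\|)$ in the limit. So along a subsequence, one of the two intervals, say $I_o$, has $\|\Pi_o\phi\|\gtrsim t^{-5}$. By \eqref{eq:qlower},
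\[
q^J_{2k}(o,o)\ge\|\Pi_oH_J^k\|^2\gtrsim t^{-10}\lambda(t)^{2k}\ge t^{30}.
\]
In the other direction, if $h_i\in J_t$ are heights for $z$, then so are $h_i+(-1)^is\in J_{t-1}$ for every $s\in[0,1]$. By \eqref{eq:transfer}, $q^J_m(a,b)\le3\lambda(t-1)^m$. Thus the last assertion of Lemma~\ref{lem:second} applies, with $K=k$ and $v_a^2=6k\lambda(t-1)^{2k}$.

\emph{Step 3: Hamiltonicity.} The endpoints of a spread set of $k$ red edges carry two perfect matchings. One is the set $M_r$ of these red edges. The other, $M_a$, pairs the ends of each arc of $x^*$ left after deleting $M_r$. A third matching $M_b$ gives an alternating cycle whose exchange is Hamiltonian if both $M_b\cup M_r$ and $M_b\cup M_a$ are single cycles.

Build $M_b$ one pair at a time. When $2j\ge4$ points remain, at most two partners of the first remaining point would close a cycle in either union. So there are at least $(2k-3)!!$ choices of $M_b$. In total we get at least $(1-o(1))\binom nk(2k-3)!!\gtrsim(2n)^kk^{-3/2}$ such alternating cycles.

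Let $Z\le N$ count the good ones. By \eqref{eq:first}, $\E Z\gtrsim k^{-3/2}t^{30}\to\infty$. Lemma~\ref{lem:second} gives $\Var Z\le(1+o(1))\E Z$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IT}]
Lemma~\ref{lem:four} and \eqref{eq:bayes} show that $\delta\to0$ is necessary. Suppose that $\delta\to0$ and $\|H\|\ge1+\eps$ along a subsequence. By \eqref{eq:tails} and \eqref{eq:delta}, for each fixed $t$,
\[
\|H\|-\lambda(t)\le2\sum_{a\ge0:\,I_a\not\subset J_t}\min\{\sqrt{14\delta},e^{L-a/2}\}\to0.
\]
So Lemma~\ref{lem:super} applies with a slowly growing $t_0$. By \eqref{eq:bayes}, the error probability of every estimator tends to one along the subsequence.
\end{proof}

\section{Separation between F2F and Maximum Likelihood}\label{sec:sep}

We arrange that alternating cycles of nonnegative gain exist but are all long. The next lemma shows that exchanging them rarely gives a Hamiltonian cycle.

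\begin{lemma}\label{lem:match}
There is a nonincreasing sequence $\pi_k\to0$ in $[0,1]$ with the following property. Let $M_r,M_b$ be disjoint perfect matchings on $2k$ points. Let $M_a$ be uniform among the perfect matchings for which $M_a\cup M_r$ is a single cycle. Then $M_a\cup M_b$ is a single cycle with probability at most $\pi_k$.
\end{lemma}

\begin{proof}
A given set of $j<k$ disjoint pairs lies in $M_a$ with probability $\prod_{i=1}^j(2k-2i)^{-1}$ if it closes no cycle with $M_r$, and with probability zero otherwise. Fix $j_0$, and let $V$ count the cycles of $M_a\cup M_b$ that use at most $j_0$ pairs of $M_b$. There are $(1+o(1))(2k)^j/(2j)$ possible cycles using $j$ pairs. All but a fraction $o(1)$ of them contain no two points matched by $M_r$.

So as $k\to\infty$, uniformly in $M_r$ and $M_b$, we have $\E V\to s:=\sum_{j\le j_0}1/(2j)$ and $\E V(V-1)\le s^2+o(1)$. Hence $\prob{V=0}\le1/s+o(1)$. Now let $j_0\to\infty$.
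\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix $\rho,\theta\in(0,1)$, and put $\eta=1-\rho^2$, $\Gamma=\eta/(1-\theta^2)$ and $d=\sqrt L$. Let $\nu$ have mass $\theta\eta\rho^j$ at $(j+\frac12)d$ for each integer $0\le j\le d$. Then $\nu(\R)\le2$, and \eqref{eq:tails} holds for large $n$.

On an alternating trail with finite weights that starts with a red edge, use the heights $h_l=(i_l+\frac14)d$ with $i_0=0$. The $i_l$ are integers. Since $\sum_{i\ge0}\eta\rho^{2i}=1$,
\begin{equation}\label{eq:lattice}
\nu^{\otimes m}\{i_1,\dots,i_{m-1}\ge0,\ i_m=i\}\le\eta\theta^m\rho^i.
\end{equation}

\emph{Step 1: competitors are unlikely.} There are at most $(2n)^k$ such trails with $2k-1$ edges, and at most $(2n)^k$ closed ones with $2k$ edges. By \eqref{eq:law} and \eqref{eq:lattice}, the expected number of odd trails on which only the last $i_l$ is negative is at most
\[
\sum_m\sum_{i\le-1}\eta\theta^m\rho^ie^{d(i+1/2)/2}\to0.
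\]
Suppose there are none. By the cycle lemma, every closed alternating trail of nonnegative gain can then be started so that all $i_l\ge0$. A given closed trail with $2k$ edges has all $i_l\ge0$ and gain $id$ with probability at most $(2n)^{-k}\eta\theta^{2k}(\rho e^{-d/2})^i$. So with high probability no closed alternating trail has positive gain.

For a competitor $x$, the symmetric difference of $x$ and $x^*$ has equal red and blue degrees at each vertex. It therefore splits into edge-disjoint closed alternating trails, which must now all have gain zero. Hence
\[
\prob{N>0}\le o(1)+\sum_{m\ge1}\frac1{m!}\sum_{k_1,\dots,k_m\ge2}p_n(k_1,\dots,k_m)\prod_{j=1}^m\eta\theta^{2k_j}.
\]
Here $p_n$ is the probability that $k=\sum_jk_j$ independent uniform oriented red edges, linked cyclically in groups of sizes $k_j$, form edge-disjoint alternating trails whose exchange is Hamiltonian. These red edges are spread with probability tending to one. Given that they are, the arc matching $M_a$ is distributed as in Lemma~\ref{lem:match}. Thus $\limsup_np_n\le\pi_k\le\pi_{k_1}$, and by dominated convergence,
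\begin{equation}\label{eq:nocomp}
\limsup_{n\to\infty}\prob{N>0}\le e^\Gamma\eta\sum_{k\ge2}\pi_k\theta^{2k}.
\end{equation}
For every $k_0$, the right side is at most $e^\Gamma(\eta k_0+\Gamma\pi_{k_0})$. So it tends to zero as $\eta\to0$ with $\Gamma$ fixed.

\emph{Step 2: there are many cycles of gain zero.} Fix $K$, and take $t=o=\lfloor d/4\rfloor$ and $J=[t,\lceil L+d\rceil)$. Since $q_m^J\le2^m$, the last assertion of Lemma~\ref{lem:second} applies. Let $Z$ count the good cycles, all of which have gain zero.

A spread cycle is good if its heights come from a cyclic sequence $(i_l)$ of nonnegative integers whose minimum over even $l$ is zero. Distinct such sequences give distinct weight vectors, of mass $\theta^{2k}\prod_l\eta\rho^{2i_l}$ once $n$ is large. Therefore
\[
\liminf_{n\to\infty}\E Z\ge\sum_{k=2}^K\frac{\theta^{2k}(1-\rho^{2k})}{2k}\ \xrightarrow[K\to\infty]{}\ \frac12\log(1+\theta^2\Gamma)-\frac{\theta^2\eta}2.
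\]
Also $\E Z=O_K(1)$, so $\E Z'\to0$ and $\Var Z\le\E Z+o(1)$.

Given $\eps>0$, choose $\Gamma$ large, then $\eta$ small, then $K$ large. By \eqref{eq:nocomp} and Chebyshev's inequality, for large $n$ the following holds with probability at least $1-\eps$. There is no competitor, and there are at least $1/\eps$ edge-disjoint alternating cycles of gain zero and length at most $2K$.

\emph{Step 3: breaking ties.} Replace $P$ by $P\otimes N(1/n,1)$ and $Q$ by $Q\otimes N(0,1)$. An estimator that ignores the new coordinate can still achieve error probability at most $\eps$. Each of the disjoint cycles now has strictly positive gain independently, with probability $1/2-o(1)$. Letting $\eps\to0$ slowly with $n$ proves the theorem.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:green}}\label{app:green}

Let $(Sf)(h)=f(h+1)$ be the left shift on $L^2[0,\infty)$, so that $S^*$ is the right shift. Let $(Tf)(h)=\int f(z+1-h)\nu(dz)$. Then $H=ST=TS^*$ and $\|H\|\le\|T\|$. By \eqref{eq:tails} and \eqref{eq:delta},
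\begin{equation}\label{eq:block}
\|\Pi_bT\Pi_a\|\le\nu([a+b-1,a+b+1))\lesssim\min\{\sqrt\eps,e^{(2L-a-b)/2}\}.
\end{equation}
We assume for now that $\|T\|<1$, and remove this assumption in Step 3. Define
\[
\cE(f)=\|f\|^2-\|Tf\|^2,\qquad[f]^2=\ip f{(1-T^2)^{-1}f}=\sum_{k\ge0}\|T^kf\|^2.
\]
The norms $\cE^{1/2}$ and $[\cdot]$ are dual to each other.

\emph{Step 1: from $H$ to $T$.} Write $f=f_0+S^*g$ with $f_0=\Pi_0f$, and put $\Delta=\|g\|^2-\|Hg\|^2$. Then
\[
\ip f{Tf}=\ip{f_0}{Tf_0}+2\ip{Hf_0}g+\ip g{SHg}.
\]
The first term is $O(\sqrt\eps)\|f_0\|^2$ by \eqref{eq:block}. Since $\ip{Hf_0}{(1-H^2)^{-1}Hf_0}\le\gamma\|f_0\|^2$, the second has modulus at most $2\sqrt{\gamma\Delta}\|f_0\|\le2\gamma\|f_0\|^2+\Delta/2$. The third has modulus at most $\|g\|\|Hg\|\le\|g\|^2-\Delta/2$.

Hence $1\pm T\succeq(1+\kappa)^{-1}\Pi_0$ for some $\kappa\lesssim\sqrt\eps$, and we choose $\eps_0$ so that $\kappa\le1/100$. Equivalently, $\|\Pi_0(1\pm T)^{-1}\Pi_0\|\le1+\kappa$. Averaging over the sign gives $\|\Pi_0(1-T^2)^{-1}\Pi_0\|\le1+\kappa$, that is,
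\begin{equation}\label{eq:base}
[\Pi_0f]^2\le(1+\kappa)\|f\|^2,\qquad\|\Pi_0f\|^2\le(1+\kappa)\cE(f).
\end{equation}

\emph{Step 2: shifts.} Let $f_1=S^*Sf=f-f_0$. By \eqref{eq:base}, for every real $s$,
\[
\cE(f_0)\le\|f_0\|^2\le(1+\kappa)\cE(f_0+sf_1).
\]
If $f_0,f_1\ne0$, this says that their angle $\vartheta$ in the inner product of $\cE$ satisfies $\sin^2\vartheta\ge1/(1+\kappa)$. Consequently $\cE(f_1)\le(1+\kappa)\cE(f)$, which is trivial if $f_0$ or $f_1$ vanishes. Next, $\|f_1\|=\|Sf\|$ and $\|Tf_1\|=\|STSf\|\le\|TSf\|$, so $\cE(Sf)\le\cE(f_1)\le(1+\kappa)\cE(f)$. By duality and \eqref{eq:base},
\begin{equation}\label{eq:shift}
[S^*f]^2\le(1+\kappa)[f]^2,\qquad[\Pi_af]^2\le(1+\kappa)^{a+1}\|\Pi_af\|^2.
\end{equation}

\emph{Step 3: the spectral gap.} Let $\beta_a=\sup_{\|f\|=1}[T\Pi_af]$. Since $[Tf]^2=[f]^2-\|f\|^2$, \eqref{eq:shift} gives $\beta_a^2\le(1+\kappa)^{a+1}-1$, so $\beta_a\lesssim\eps^{1/4}e^{a/20}$. By \eqref{eq:block} and \eqref{eq:shift}, for $p\in\{1/10,4/5\}$,
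\[
\beta_a\le\sum_{b\ge0}(1+\kappa)^{(b+1)/2}\|\Pi_bT\Pi_a\|\lesssim\eps^{(1-p)/2}e^{p(2L-a)/2}.
\]
Together these bounds give $\beta_a\lesssim\eps^{1/10}\min\{u_a,u_a^2\}$. Since $[Tf]\le\sum_a\beta_a\|\Pi_af\|$,
\[
\frac{\|T\|^2}{1-\|T\|^2}\le\sum_a\beta_a^2\lesssim n^{1/10}.
\]
This proves the first claim when $\|T\|<1$. If we had $\|T\|\ge1$, the same bound would apply to $\theta\nu$ for every $\theta<1/\|T\|$. Letting $\theta\uparrow1/\|T\|$ gives a contradiction.

\emph{Step 4: path sums.} Let $R=\sum_{m\ge1}T^m$. Given nonnegative heights for $z$ and $s\in[0,1]$, add $s$ to the even-indexed heights and $1-s$ to the odd-indexed ones. This gives nonnegative heights for $(z_i+1)_i$. So by \eqref{eq:transfer} for $T$,
\[
D(a,b)\le\ip{\one_{[a,a+2)}}{R\one_{[b,b+2)}}.
\]
Since $(1-T)^{-1}=(1+T)(1-T^2)^{-1}$, we have $\ip f{(1-T)^{-1}g}\le2[f][g]$. Writing $R=T+T(1-T)^{-1}T$ gives
\[
\ip{\one_{I_a}}{R\one_{I_b}}\le\sqrt{\beta_a\beta_b}+2\beta_a\beta_b\lesssim\eps^{1/10}u_au_b.
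\]
As $u_{a+1}\lesssim u_a$, the bound on $D(a,b)$ follows. Finally, $g=\sum_{a\ge0}\nu(I_a)\one_{I_a}$ satisfies $0\le g\le T\one_{[0,2)}$ pointwise, and $T$ preserves positivity. By \eqref{eq:shift},
\[
\sum_a\nu(I_a)D(a+j,0)\le\ip{(S^*)^j(1+S^*)g}{R\one_{[0,2)}}\lesssim(1+\kappa)^{j/2}(\beta_0+\beta_1)^2\lesssim\eps^{1/10}e^{j/20}.
\]
This completes the proof.\qed

\section{Proof of Corollary~\ref{cor:ex}}

\paragraph{(a) Gaussian observations.} Here $\nu=M\cdot N(L,\mu^2)$ with $\log M=(c/8+o(1))/L$ and $\mu^2\sim4L$. By \eqref{eq:delta}, $\delta=O(1/\mu)\to0$.

Suppose $c>16\pi^2$. Let $t=\lceil\sqrt L\rceil$ and $f(h)=\sin(\pi(h-t)/(L-2t))\one_{[t,L-t]}(h)$. Since $f(L-h)=f(h)$, we have $\ip f{Hf}=M\ip f{\varphi*f}$, where $\varphi$ is the $N(0,\mu^2)$ density. Plancherel's identity and Jensen's inequality give
\[
\ell(t)\ge\log M-\frac{\mu^2\|f'\|^2}{2\|f\|^2}=\frac{c/8-2\pi^2+o(1)}L\ge t^{-3}.
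\]
Lemma~\ref{lem:super} and \eqref{eq:bayes} now apply.

Suppose $c<16\pi^2$, and let $s=L^{2/3}$. Restricting $\nu$ to $|z-L|\le s$ changes $\|H\|$ by $o(1/L)$, and the restricted operator acts on $L^2[0,L+s]$. The function $\psi(h)=\cos(\xi(h-L/2))$, with $\xi=\pi/(L+6s)$, is positive on $[-2s,L+s]$. By symmetry,
\[
\int_{|z-L|\le s}\psi(z-h)\,\nu(dz)=\psi(h)\int_{|z-L|\le s}\cos(\xi(z-L))\,\nu(dz).
\]
The Schur test gives $\|H\|\le Me^{-\xi^2\mu^2/2}+o(1/L)\le1-\Omega(1/L)$.

It remains to bound $\gamma$. Let $(V_j)$ be a random walk with $N(0,2\mu^2)$ steps. Sparre Andersen's theorem \cite{Feller} states that $\prob{V_1,\dots,V_j>0}=\binom{2j}j4^{-j}$. Prepending a step larger than $1$ shows that $\prob{V_1,\dots,V_j>-1}\lesssim(j+1)^{-1/2}$. Conditioning on the first $\lfloor k/2\rfloor$ steps and using \eqref{eq:qlower}, we get
\[
\|H^k\Pi_0\|^2\le M^{2k}\,\prob{V_1,\dots,V_k>-1,\ |V_k|<1}\lesssim\frac{M^{2k}}{\mu k}.
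\]
Use this for $k\le k_0=\lceil L\rceil$, and use $\|H^k\Pi_0\|\le\|H\|^{k-k_0}\|H^{k_0}\Pi_0\|$ for larger $k$. This gives $\gamma=O((\log L)/\mu)\to0$, so Theorem~\ref{thm:main} applies.

\paragraph{(b) Poisson observations.} Put $r=\sqrt{\lambda/\mu}$. Then $\nu$ is $e^{c/2}$ times the law of $2V\log r-\lambda+\mu+L$, where $V\sim{\rm Pois}(\sqrt{\lambda\mu})$. This law has mean $m=2\sqrt{\lambda\mu}(\log r-1+1/r)+c=\Theta(L)$ and variance $O(L)$. It gives each unit interval mass $O(L^{-1/2})$, so $\delta\to0$. The test function $\one_{[0,m]}$ and the bound $\|H\|\le\nu(\R)$ show that $\|H\|\to e^{c/2}$. Now apply Theorems~\ref{thm:main} and \ref{thm:IT} with \eqref{eq:easy}.

\paragraph{(c) The R\'enyi bound.} By Theorem~\ref{thm:IT}, $\delta\to0$ and $\|H\|\le1+o(1)$. For fixed $\tau\ge2$, \eqref{eq:tails} and \eqref{eq:delta} show that $\nu$ has mass $o(1)$ outside $[\tau,3L]$. The function $f(h)=h^{-1/2}\one_{[1,3L]}(h)$ satisfies $f*f\ge\pi-O(\tau^{-1/2})$ on that interval. Hence
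\[
\big(\pi-O(\tau^{-1/2})\big)\big(\nu(\R)-o(1)\big)\le\ip f{Hf}\le(1+o(1))\log(3L).
\]
Letting $\tau\to\infty$ gives $\sqrt{2n}\,e^{-\alpha_n/2}\le(1+o(1))\pi^{-1}\log\log n$, which is the claimed bound.

For equality, take $\tau=\log L$ and $\nu(dz)=(1-\tau^{-1/2})(\pi z)^{-1}\one_{[\tau,L]}(z)\,dz$. This measure satisfies \eqref{eq:tails} and has mass $(1-o(1))\pi^{-1}\log\log n$. Hilbert's inequality \cite{HLP} states that the kernel $1/(h+h')$ has norm $\pi$ on $L^2[0,\infty)$, so $\|H\|\le1-\tau^{-1/2}$. By \eqref{eq:delta} and \eqref{eq:easy}, $\delta\lesssim1/\tau$ and $\gamma\lesssim\tau^{-1/2}$. Theorem~\ref{thm:main} applies.\qed

\end{document}
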